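\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\newcommand\fa{\mathfrak a}
\newcommand\fg{\mathfrak g}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fs{\mathfrak s}
\newcommand\fu{\mathfrak u}
\newcommand\G{\Gamma}
\newcommand\bG{\mathbf G}
\newcommand\bN{\mathbf N}
\newcommand\bS{\mathbf S}
\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{A short proof of the rapid decay of\\ cuspidal automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller and Schmid showed that smooth cusp forms, $K$-finite or not, decay rapidly on various sets much larger
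than Siegel sets. We obtain their estimates as special cases of one inequality, which holds because the nonzero
vectors of a lattice cannot be arbitrarily short. Their passage from moderate to uniform moderate growth, which
rests on a theorem of Averbuch, is replaced by a linear recurrence for a Hecke operator of Iwahori level. This
second argument requires a congruence subgroup, but does not require cuspidality.
\vspace{12pt}

\noindent{\bf Keywords:} Cusp forms, rapid decay, uniform moderate growth, Siegel sets, Iwahori--Hecke algebra.
\end{abstract}

\section{Introduction}\label{sec:intro}

The fact that a cusp form tends to zero on a Siegel set faster than any power of the norm goes back to Gelfand and
Piatetski-Shapiro; standard accounts are \cite{HC} and \cite[I.2]{MW}. Integral representations of $L$-functions
often call for more. Beginning with the work of Jacquet and Shalika on the exterior square \cite{JS}, one meets
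integrals whose convergence depends on decay along larger sets. Miller and Schmid \cite{MS} proved general
estimates of this kind. Their cusp forms are smooth, need not be $K$-finite, and are assumed to have only moderate
growth, rather than uniform moderate growth.

Their proof adds two substantial steps to the classical one. To get from Siegel sets to larger sets, they construct
suitable highest weight representations and apply a minimum principle from reduction theory
\cite[16.9]{Borel}. To get from moderate to uniform moderate growth, they study the representation generated by
the form in a weighted $L^2$ space, deduce Hecke finiteness from the discreteness of the cuspidal spectrum, and
invoke a theorem of Averbuch \cite{Av}. The purpose of this note is to replace both steps. The first becomes a
short computation with a lattice vector. The second becomes a recurrence, which bounds the values of a form high in
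a cusp by its values lower down.

Here are the statements. Let $G$ be the group of real points of a connected reductive $\Q$-group, or a finite cover
of it, with compact center and with matrix norm $\|\ \|$. Let $\G\subset G$ be an arithmetic subgroup. We fix a
minimal $\Q$-parabolic subgroup and a $\Q$-parabolic subgroup containing it, with compatible Langlands
decompositions
\[
P\ =\ M\!\cdot\! A\!\cdot\! N\ \ \subset\ \ P_1\ =\ M_1\!\cdot\! A_1\!\cdot\! N_1\,.
\]
In theorems A\,--\,D, $F$ is a smooth cuspidal automorphic form on $\G\backslash G$, of moderate growth, and we
suppose that at least one of the following holds:
\begin{equation}\label{hyp}
\begin{aligned}
&\text{i)}\ \ \ \text{$G$ is the linear group itself and $\G$ is a congruence subgroup;}\\
&\text{ii)}\ \ \text{the moderate growth of $F$ is uniform.}
\end{aligned}
\end{equation}
The integer $n\in\N$ and the compact set $\Omega\subset G$ are arbitrary, and the constant $C$ may depend on all
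these data.

\medskip
\noindent{\bf Theorem A.\ } On each Siegel set $\mathfrak S$ there is a bound $|F(g)|\leq C\,\|g\|^{-n}$.

\medskip
\noindent{\bf Theorem B.\ } $|F(m\,a\,g)|\leq C\,\|a\|^{-n}$ for all $m\in M$, $a\in A$, $g\in\Omega$.

\medskip
\noindent{\bf Theorem C.\ } $|F(m\,n_1\,a\,g)|\leq C\,\|a\|^{-n}$ for all $m\in M$, $n_1\in N_1$,
$a\in M_1\cap A$, $g\in\Omega$.

\medskip
\noindent{\bf Theorem D.\ } $|F(p\,g)|\leq C\,\delta_1(p)^{-n}$ for all $p\in P_1$, $g\in\Omega$, where
$\delta_1(p)=|\det(\Ad p|_{\fn_1})|$.

\medskip
We also obtain the dependence of $C$ on $F$. In particular, the main theorems in the form in which
\cite[\S3]{MS} states them, for the smooth vectors of a cuspidal automorphic representation, are proved in full,
for every arithmetic group and every finite cover. We show further that i) implies ii) for all automorphic forms,
cuspidal or not. For congruence subgroups this confirms a suggestion of Casselman recorded in \cite[\S2]{MS}.

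One case of the published statements is not proved here. Miller and Schmid do not impose (\ref{hyp}). They thus
also allow a form whose growth is not known to be uniform, on a noncongruence subgroup or on a nonlinear cover. We
have no proof in that case. Their own argument for uniformity depends on Hecke operators too, and remark
\ref{rem:noncong} explains why it does not appear to reach noncongruence subgroups either.

Several of the ideas below are old. The argument in section \ref{sec:proof} is the classical one, as sketched in
\cite[\S5]{MS}. Bounding a cusp form by the length of a translated highest weight vector is the method of
\cite[\S3]{MS}. Using a rational vector to bound $\inf_{\gamma\in\G}\|\gamma x\|$ from below is familiar from the
theory of heights; the closest earlier work we know is Beuzart-Plessis's treatment of norms on adelic quotients
\cite[appendix A]{BP}, and see also \cite[I.2.2]{MW}. That Hecke finiteness controls growth is Averbuch's idea. We
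do not use his theorem, but prove what is needed from the invertibility of Iwahori--Hecke operators, the property
which also underlies the theory of Iwahori-fixed vectors in \cite{Borel2}.

The paper is arranged as follows. Section \ref{sec:siegel} fixes the notation and ends with two statements: theorem
\ref{thm:uniform} on uniform growth, and theorem \ref{thm:siegel} on decay along Siegel sets. In section
\ref{sec:main} we deduce from the latter a single estimate that contains theorems B\,--\,D. Sections
\ref{sec:proof} and \ref{sec:uniform} prove the two statements. Apart from basic structure theory, we quote only
the existence of fundamental sets and the three standard facts listed at the beginning of section
\ref{sec:uniform}.

\section{Rapid decay on Siegel sets}\label{sec:siegel}

Let $\bG\subset GL_d$ be a connected reductive group over $\Q$, and $G$ a finite cover of $\bG(\R)$, possibly the
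trivial one, with compact center. The set $G_\Q$ of rational elements and the notion of $\Q$-subgroup are pulled
back from $\bG(\R)$. The group $\G$ is any subgroup of $G$ commensurable with the stabilizer of $\Z^d$. Unipotent
groups are taken to be connected, and $A$ is the identity component of $\bS(\R)$ for a maximal $\Q$-split torus
$\bS$, lifted to $G$. German letters denote Lie algebras. The letter $C$ stands for positive constants, and
$\kappa$ for positive integers depending only on $G$; both may change from one occurrence to the next.

We let $\|g\|$ be the operator norm of $g$ on $\R^d$. Since the center is compact, $|\det g|=1$. Hence
$\|g\|\geq1$, and on every exterior power of $\fg$,
\begin{equation}\label{norm}
\|\Ad g^{\pm1}\|\ \leq\ C\,\|g\|^{\kappa}.
\end{equation}
Each root $\alpha$ of $\fa$ in $\fg$ has a root space $\fg^\alpha$, defined over $\Q$, on which $A$ acts by a
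character $e^\alpha$. Let $\Delta$ be the set of simple roots determined by $N$, and put
\[
A^+\ =\ \{\,a\in A\ \mid\ e^\alpha(a)\geq1\ \text{ for all }\alpha\in\Delta\,\}\,.
\]
As $\Delta$ is a basis of $\fa^*$, we have, unless $A=\{e\}$,
\begin{equation}\label{chamber}
\|a\|\ \leq\ C\,{\max}_{\alpha\in\Delta}\ e^\alpha(a)^{\kappa}\qquad(a\in A^+)\,.
\end{equation}

A Siegel set, also in the generalized sense of \cite{MS}, consists of products $\omega\,a\,g$. Here $\omega$ and
$g$ range over compact subsets of $MN$ and $G$, and $a$ lies in a fixed translate of $A^+$. The conjugates
$a^{-1}\omega a$ stay bounded, so every Siegel set is contained in $A^+\Omega$ for some compact $\Omega\subset G$.
The basic theorem of reduction theory \cite[15.5]{Borel} therefore provides a finite set $\Sigma\subset G_\Q$ and a
compact set $\Omega_0\subset G$ such that
\begin{equation}\label{reduction}
G\ =\ \G\,\Sigma\,A^+\,\Omega_0\,.
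\end{equation}

Write $r$ for the action of $U(\fg_\C)$ by infinitesimal right translation. An {\em automorphic form} is a function
$F\in C^\infty(\G\backslash G)$ which is annihilated by an ideal of finite codimension in the center of
$U(\fg_\C)$, and which has {\em moderate growth}: $|F(g)|\leq C\|g\|^\ell$ for some $\ell\in\N$. A function in
$C^\infty(\G\backslash G)$ is {\em cuspidal} if its integral over $(\G\cap U)\backslash Ux$ vanishes for every
$x\in G$ and for the unipotent radical $U$ of every proper $\Q$-parabolic subgroup. This property is inherited by
right derivatives.

Fix a basis $\{X_i\}$ of $\fg$ and an exponent $\ell\in\N$. We set
\begin{equation}\label{mu}
\mu_k(F)\ =\ \max_X\ \sup_{g\in G}\ \|g\|^{-\ell}\,|r(X)F(g)|\,,
\end{equation}
where $X$ runs over the products of at most $k$ of the $X_i$. The growth of $F$ is {\em uniform} if, for some
$\ell$, all the $\mu_k(F)$ are finite.

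The seminorms $\mu_k$ control those used in \cite{MS}. Let $j:V\hookrightarrow L^2(\G\backslash G)$ be an
equivariant isometric embedding of a unitary representation $(\pi,V)$. For a smooth vector $v$, put
$\nu_k(v)=\max_X\|\pi(X)v\|$, with $X$ as above. The Sobolev lemma gives $|j(v)(e)|\leq C\nu_{k_0}(v)$ for some
$k_0$. By unitarity and (\ref{norm}), $\nu_{k_0}(\pi(g)v)\leq C\|g\|^{\ell}\nu_{k_0}(v)$ for some $\ell$. Since
$r(X)j(v)(g)=j(\pi(g)\pi(X)v)(e)$, it follows that
\begin{equation}\label{munu}
\mu_k(j(v))\ \leq\ C\,\nu_{k+k_0}(v)\,.
\end{equation}

\begin{thm}\label{thm:uniform}
Suppose that $G=\bG(\R)$ and that $\G$ is a congruence subgroup. Then every automorphic form, cuspidal or not, has
uniform moderate growth.
\end{thm}

\begin{thm}\label{thm:siegel}
Given $\ell,n\in\N$, there exists $k\in\N$ with the following property. For each $c\in G_\Q$ and each compact
$\Omega\subset G$ there is a constant $C$ such that all cuspidal $F\in C^\infty(\G\backslash G)$ satisfy
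\[
x\in c\,A^+\Omega\ \ \ \Longrightarrow\ \ \ |F(x)|\ \leq\ C\,\mu_k(F)\,\|x\|^{-n}.
\]
\end{thm}

By theorem \ref{thm:uniform}, either alternative in (\ref{hyp}) makes all the $\mu_k(F)$ finite for a suitable
$\ell$. Theorem A is then the case $c=e$ of theorem \ref{thm:siegel}.

\section{The main theorems}\label{sec:main}

Let $\fs\subset\fg$ be any linear subspace defined over $\Q$. For $h$ in the normalizer $H_\fs$ of $\fs$ in $G$,
put
\[
\delta_\fs(h)\ =\ |\det(\Ad h|_\fs)|\,.
\]

\begin{thm}\label{thm:main}
Given $\ell,n\in\N$, there exists $k\in\N$ with the following property. For each $\fs$ and each compact
$\Omega\subset G$ there is a constant $C$ such that all cuspidal $F\in C^\infty(\G\backslash G)$ satisfy
\[
h\in H_\fs\,,\ \ g\in\Omega\ \ \ \Longrightarrow\ \ \ |F(h\,g)|\ \leq\ C\,\mu_k(F)\,\delta_\fs(h)^{-n}.
\]
\end{thm}

The reason is that when $\delta_\fs(h)$ is large, every $\G$-translate of $hg$ is large.

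\begin{lem}\label{lem:lattice}
$\delta_\fs(h)\leq C\,\|\gamma\,h\,g\|^{\kappa}$ for all $\gamma\in\G$, $h\in H_\fs$, $g\in\Omega$.
\end{lem}

\begin{proof}
The integral matrices form a lattice $\fg_\Z$ in $\fg$. Choose a generator $w$ of the line $\wedge^{\dim\fs}\fs$
that lies in the lattice $\wedge^{\dim\fs}\fg_\Z$. A subgroup of finite index in $\G$ preserves this lattice, so
the lengths $|\gamma w|$, $\gamma\in\G$, have a lower bound $\eta>0$. Since $h^{-1}w=\pm\delta_\fs(h)^{-1}w$,
(\ref{norm}) gives
\[
\eta\ \leq\ |\gamma w|\ =\ |(\gamma hg)\,g^{-1}h^{-1}w|\ \leq\ C\,\|\gamma hg\|^{\kappa}\,\delta_\fs(h)^{-1}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
By (\ref{reduction}) we can choose $\gamma\in\G$ with $\gamma hg\in\Sigma A^+\Omega_0$. Theorem \ref{thm:siegel},
with $\kappa n$ in place of $n$, and the lemma now show that
\[
|F(hg)|\ =\ |F(\gamma hg)|\ \leq\ C\,\mu_k(F)\,\|\gamma hg\|^{-\kappa n}\ \leq\ C\,\mu_k(F)\,\delta_\fs(h)^{-n}.
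\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorems B\,--\,D]
Theorem D is the case $\fs=\fn_1$ of theorem \ref{thm:main}.

For theorem C, let $\alpha$ be a root of $\fa$ in $\fm_1$, positive or negative, and take
\[
\fs\ =\ \fg^\alpha\oplus\fn_1\,.
\]
This space is normalized by $M$ and $A$, and also by $N_1$, because $[\fn_1,\fg^\alpha]\subset\fn_1$. The character
$\delta_\fs$ is trivial on the anisotropic group $M$ and on the unipotent group $N_1$, while $\delta_1$ is trivial
on $M_1$. Hence
\[
\delta_\fs(m\,n_1\,a)\ =\ e^\alpha(a)^{\dim\fg^\alpha}\qquad(m\in M,\ n_1\in N_1,\ a\in M_1\cap A)\,.
\]
The roots in $\fm_1$ span $(\fm_1\cap\fa)^*$ and come in pairs $\pm\alpha$. So for each $a\in M_1\cap A$, one of
these finitely many roots satisfies $e^\alpha(a)\geq1$ and $\|a\|\leq C\,e^\alpha(a)^\kappa$. Theorem
\ref{thm:main}, with $\kappa n$ in place of $n$, gives the required bound. If $\fm_1$ has no roots, then $a=e$ and
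we take $\fs=\fn_1$ instead.

Theorem B is the case $P_1=G$ of theorem C.
\end{proof}

In each case the bounding constant has the form $C\mu_k(F)$, with $C$ independent of $F$ and $k$ independent of
$\Omega$. In view of (\ref{munu}), this proves theorems 3.1 and 3.8 of \cite{MS}, with no restriction on $\G$ or on
the cover.

\begin{rem}
The estimate for unipotent periods, \cite[theorem 4.7]{MS}, follows as well. Let $L\subset M_1$ be a reductive
$\Q$-subgroup in which $L\cap A$ is maximal split. Let $\mathfrak S_L\subset L$ be a Siegel set relative to
$L\cap A$, and let $c\in(M_1)_\Q$. Then $\mathfrak S_L\subset(L\cap A)\,\Omega'$ with $\Omega'$ compact, and $c$
normalizes $N_1$. Applying theorem C to the cusp form $F(c\,\cdot\,)$ for $c^{-1}\G c$, we get
$|F(n_1\,c\,h\,g)|\leq C\mu_k(F)\|h\|^{-n}$ for $n_1\in N_1$, $h\in\mathfrak S_L$, $g\in\Omega$.
\end{rem}

\section{Proof of theorem \ref{thm:siegel}}\label{sec:proof}

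If $A=\{e\}$ there is nothing to prove. Otherwise fix $\alpha\in\Delta$, and let $\fn_\alpha$ be the sum of the
root spaces of those positive roots which involve $\alpha$. Then $\fu=\Ad c\,(\fn_\alpha)$ is the Lie algebra of
the unipotent radical $U$ of a proper $\Q$-parabolic subgroup. Let $D\subset U$ be a relatively compact fundamental
domain for $\G\cap U$. For $x\in G$, let $\epsilon(x)$ be the operator norm of $\Ad x^{-1}:\fu\to\fg$.

Suppose that $f\in C^\infty(\G\backslash G)$ is cuspidal. Any two points $u,u'\in D$ are related by $u'=u\exp Y$,
with $Y$ in a fixed compact subset of $\fu$, and
\[
f(u'x)-f(ux)\ =\ \int_0^1\big(r(\Ad x^{-1}Y)f\big)\big(u\exp(\theta Y)\,x\big)\,d\theta\,.
\]
When we average over $u\in D$, the term $f(ux)$ drops out by cuspidality. Therefore
\begin{equation}\label{poincare}
\sup_{u\in U}|f(ux)|\ \leq\ C\,\epsilon(x)\,\max_i\ \sup_{u\in U}|r(X_i)f(ux)|\,,
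\end{equation}
with $C$ independent of $f$ and $x$. The derivatives of $F$ are cuspidal, so we may apply (\ref{poincare}) $k$
times in succession. The last supremum need only be taken over $D$, and thus
\begin{equation}\label{iterate}
|F(x)|\ \leq\ C\,\epsilon(x)^k\,\mu_k(F)\,\|x\|^\ell.
\end{equation}

Now let $x=c\,a\,g$, with $a\in A^+$ and $g\in\Omega$. The eigenvalues of $\Ad a^{-1}$ on $\fn_\alpha$ are at most
$e^{\alpha}(a)^{-1}$, so $\epsilon(x)\leq C\,e^{\alpha}(a)^{-1}$. Among the finitely many simple roots, use the one
for which $e^\alpha(a)$ is largest. Then $\epsilon(x)\leq C\|x\|^{-1/\kappa}$ by (\ref{chamber}), and
(\ref{iterate}) with $k=\kappa(\ell+n)$ is the assertion of the theorem.\qed

\section{Uniform moderate growth}\label{sec:uniform}

In this section we prove theorem \ref{thm:uniform}, and constants may depend on $F$. Let $I$ be an ideal of finite
codimension in the center of $U(\fg_\C)$ that annihilates $F$, and let $K\subset G$ be a maximal compact subgroup.
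By hypothesis, $\G\supset\bG(\Q)\cap K_f$ for some compact open subgroup $K_f\subset\bG(\A_f)$. We write $\bN$ for
the algebraic group underlying $N$.

Choose a large prime $p$ which splits a maximal $\Q$-torus containing $\bS$. Then $\bG$ is a split reductive group
over $\Z_p$, and it has a Borel subgroup that contains this torus and is contained in $P$. The elements of
$\bG(\Z_p)$ which reduce modulo $p$ into that Borel subgroup form an Iwahori subgroup $J$. Since $p$ is large, we
may shrink $K_f$ so that $K_f=K^pJ$, with $K^p$ compact and open in the part of $\bG(\A_f)$ away from $p$.

Let $\mathcal E$ be the space of functions $\phi$ on $\bG(\Q)\backslash\bG(\A)/K_f$ such that, for every
$y\in\bG(\A_f)$, the function $g\mapsto\phi(gy)$ on $G$ is smooth, has moderate growth, and is annihilated by $I$.
We extend $F$ to an element of $\mathcal E$ by setting $F(\gamma g k)=F(g)$ for $\gamma\in\bG(\Q)$, $g\in G$,
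$k\in K_f$, and $F=0$ elsewhere.

We shall use three standard facts. The first two concern $K$-finite vectors only.
\begin{itemize}
\item[a)] The $K$-finite elements of $\mathcal E$ form a $(\fg_\C,K)$-module $\mathcal E_K$ with finite
dimensional $K$-isotypic subspaces. This is Harish-Chandra's finiteness theorem; see \cite{HC} and
\cite[1.7, 4.3]{BJ}.
\item[b)] A $(\fg_\C,K)$-module with finite dimensional $K$-isotypic subspaces, which is annihilated by $I$, is
finitely generated over $U(\fg_\C)$ \cite[\S4]{BK}.
\item[c)] Let $\lambda$ be a dominant cocharacter of $\bS$, and $t_p=\lambda(p)\in\bG(\Q_p)$. The characteristic
function of $Jt_pJ$ is invertible in the convolution algebra of compactly supported $J$-biinvariant functions,
and $Jt_pJ=(J\cap\bN(\Q_p))\,t_pJ$. See \cite{IM} and \cite[1.6, 1.7]{HKP}. The equality comes from the Iwahori
factorization of $J$ relative to $P$, because $t_p$ centralizes the Levi factor and $t_p^{-1}$ conjugates the
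opposite unipotent factor into $J$.
\end{itemize}

For each $\alpha\in\Delta$, choose a cocharacter $\lambda_\alpha$ of $\bS$ which pairs positively with $\alpha$ and
to zero with the other simple roots. Put $t=\lambda_\alpha(p)\in\bS(\Q)$. We denote its components at $\infty$, at
$p$, and at the remaining places by $t_\infty$, $t_p$, and $t^p$. The last of these lies in the compact group
$\lambda_\alpha(\prod_{q\neq p}\Z_q^\times)$. After replacing $\lambda_\alpha$ by a positive multiple, we may
therefore assume that $t^p\in K^p$. Write $a_\alpha=t_\infty\in A^+$, and define
\[
T_\alpha\psi(x)\ =\ \int_J\psi(x\,y\,t_p)\,dy\qquad(\operatorname{vol}J=1)
\]
for functions $\psi$ on $\bG(\Q)\backslash\bG(\A)/K_f$. This operator is an average of finitely many right
translations by elements of $\bG(\Q_p)$. It preserves $\mathcal E$, commutes with the right actions of $G$ and
$U(\fg_\C)$, and is injective by c).

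\begin{lem}\label{lem:recurrence}
For each $\alpha\in\Delta$ there are $s\in\N$ and $c_1,\dots,c_s\in\C$ such that
\[
\phi\ =\ c_1T_\alpha\phi+c_2T_\alpha^2\phi+\dots+c_sT_\alpha^s\phi\qquad\text{for all }\phi\in\mathcal E.
\]
\end{lem}

\begin{proof}
By a) and b), $\mathcal E_K$ is generated over $U(\fg_\C)$ by a finite sum $\mathcal E_0$ of $K$-isotypic
subspaces. The operator $T_\alpha$ maps the finite dimensional space $\mathcal E_0$ injectively into itself, so its
characteristic polynomial there has nonzero constant term. The Cayley--Hamilton theorem gives an identity of the
required form on $\mathcal E_0$. It extends to $\mathcal E_K$ because $T_\alpha$ commutes with $U(\fg_\C)$. For a
general $\phi\in\mathcal E$, the $K$-isotypic components of $\phi$ lie in $\mathcal E_K$. Hence all the
$K$-isotypic components of $\phi-\sum_i c_iT_\alpha^i\phi$ vanish, and this function is zero.
\end{proof}

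For a continuous function $\psi$ on $\bG(\Q)\backslash\bG(\A)/K_f$ and for $x\in G$, put
\[
\psi^*(x)\ =\ \sup_{\nu\in\bN(\A)}|\psi(\nu x)|\,.
\]
Since $\bN(\Q)\backslash\bN(\A)$ is compact, $\psi^*$ is bounded on compact subsets of $G$.

\begin{lem}\label{lem:lower}
$(T_\alpha\psi)^*(x)\leq\psi^*(a_\alpha^{-1}x)$ for all $x\in G$.
\end{lem}

\begin{proof}
By c), $T_\alpha\psi(\nu x)$ is an average of values $\psi(\nu\,x\,u\,t_p)$ with $u\in\bN(\Q_p)$. The element $x$
commutes with $u$, $t_p$ and $t^p$. Right invariance under $t^p$ and left invariance under $t^{-1}$ give
\[
\psi(\nu\,x\,u\,t_p)\ =\ \psi(\nu u\,x\,t_pt^p)\ =\ \psi\big((t^{-1}\nu u\,t)\,t_\infty^{-1}x\big)\,,
\]
and $t^{-1}\nu u\,t$ lies in $\bN(\A)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:uniform}]
Let $X\in U(\fg_\C)$ and $\psi=r(X)F$. We know nothing yet about the growth of $\psi$. But $T_\alpha$ commutes with
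$r(X)$, so $\psi$ satisfies the same identity as $F$ in lemma \ref{lem:recurrence}. By lemma \ref{lem:lower}, there
are $s\in\N$ and $B\geq1$, {\em independent of $X$}, such that
\begin{equation}\label{descent}
\psi^*(x)\ \leq\ B\,\max_{1\leq i\leq s}\psi^*(a_\alpha^{-i}x)\qquad(x\in G,\ \alpha\in\Delta)\,.
\end{equation}

Let $A_0$ be the compact set of those $a\in A^+$ with $e^\alpha(a)\leq e^\alpha(a_\alpha)^s$ for all
$\alpha\in\Delta$. Suppose that $a\in A^+$ violates this inequality for some $\alpha$. Then the points
$a_\alpha^{-i}a$, $1\leq i\leq s$, still lie in $A^+$. Moreover
$\delta_\fn(a_\alpha^{-i}a)\leq\frac12\delta_\fn(a)$, because $\delta_\fn(a_\alpha)\geq e^\alpha(a_\alpha)\geq p$.
Since $\delta_\fn\geq1$ on $A^+$, repeated use of (\ref{descent}) leads from any $a\in A^+$ into $A_0$ in at most
$\log_2\delta_\fn(a)$ steps. Each step costs a factor $B$, and $\psi^*$ is bounded on $A_0\Omega_0$. With
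$b=\log_2B$, we conclude that
\[
|r(X)F(a\,g)|\ \leq\ \psi^*(a\,g)\ \leq\ C_X\,\delta_\fn(a)^{b}\qquad(a\in A^+,\ g\in\Omega_0)\,.
\]

The same reasoning applies to each of the forms $F(c\,\cdot\,)$, $c\in\Sigma$, which are automorphic for the
congruence subgroups $c^{-1}\G c$. Let $b$ now be the largest of the resulting exponents. Given $x\in G$, write
$x=\gamma\,c\,a\,g$ according to (\ref{reduction}). Lemma \ref{lem:lattice}, applied to $\fs=\Ad c\,(\fn)$,
$h=cac^{-1}$ and $\Omega=c\,\Omega_0$, shows that $\delta_\fn(a)\leq C\|x\|^\kappa$. Therefore
\[
|r(X)F(x)|\ =\ |r(X)F(c\,a\,g)|\ \leq\ C_X\,\|x\|^{\kappa b},
\]
and the exponent $\kappa b$ does not depend on $X$.
\end{proof}

\begin{rem}\label{rem:noncong}
The congruence hypothesis is more than a convenience in arguments of this kind. Let $\G\subset SL(2,\Z)$ be a
noncongruence subgroup of finite index, and $\G^c$ the smallest congruence subgroup containing it. By work of
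Serre, Thompson and Berger \cite{Th,Be}, for almost all $p$ the Hecke operator $T_p$ of $\G$ factors through the
trace from $\G$ to $\G^c$. A smooth function on $\G\backslash G$ with trace zero is thus annihilated by these
operators, yet such a function can grow as fast as one likes. For such $\G$ the Hecke eigenvalues do not control
the growth, as the argument in \cite[\S6]{MS} requires them to. This does not disprove theorem \ref{thm:uniform}
for noncongruence subgroups, but it indicates that a proof would need a different idea.
\end{rem}

\end{document}
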